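\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Atoms}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\HH}{\mathsf{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of Soundness and Completeness for\\ Categorical Proof-theoretic Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Base-extension semantics explains validity through derivability in systems of atomic rules. Pym, Ritter, and Robinson have interpreted Sandqvist's base-extension semantics in presheaves. They show that a sequent is provable in intuitionistic propositional logic iff it is witnessed by a natural transformation, and iff it is valid in Sandqvist's sense. We give a short, self-contained proof of both equivalences at once. In place of a base that simulates natural deduction, we map the atoms onto a Heyting algebra and take all the rules that are true there. Only conjunction and implication then have to be checked. Disjunction and falsity follow because monotone maps preserve least elements.
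\end{abstract}

\section{Introduction}\label{sec:intro}

A semantics for a logic must say when an atom holds, and how that notion extends to compound formulae. Model-theoretic semantics answers the first question with a valuation. Base-extension semantics answers it with a \emph{base}, a set of inference rules for atoms: an atom holds when the base derives it. Sandqvist \cite{San} has shown that the resulting consequence relation, $\Vdash$, agrees with provability, $\vdash$, in the intuitionistic natural deduction system NJ. His clauses for disjunction and falsity are the Russell--Prawitz definitions \cite{Pra}, with the quantifier confined to atoms:
\[
\phi\vee\psi \;=\; \forall p\,.\,(\phi\supset p)\supset(\psi\supset p)\supset p,
\qquad\qquad \bot\;=\;\forall p\,.\,p .
\]

Pym, Ritter, and Robinson \cite{PRR} give a proof-relevant form of this semantics. A formula $\phi$ denotes a presheaf $\sem{\phi}$ on a category of bases and contexts, and $\Gamma\models\phi$ means that there is a natural transformation $\sem{\Gamma}\to\sem{\phi}$. Their main result is that
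\[
\Gamma\vdash\phi \qquad\mbox{iff}\qquad \Gamma\models\phi
\qquad\mbox{iff}\qquad \Gamma\Vdash\phi . \tag{$*$}
\]
We prove $(*)$ for all finite $\Gamma$ and, more generally, for all $\Gamma$ that leave infinitely many atoms unused. Some such condition is needed, since the set of all atoms entails $\bot$ in both semantics.

The established route to completeness is Sandqvist's. Subformulae are named by atoms, and nine rule schemes copy NJ into a special base. Each subformula is shown to be equivalent to its name in every extension of that base, by an argument in each direction for each connective. Atomic derivations are then translated back into NJ. In \cite{PRR}, this induction is carried out again with natural transformations, and the comparison of $\models$ with $\Vdash$ takes two further nested inductions and an appeal to Sandqvist's proof. For $\Vdash$, Gheorghiu and Pym \cite{GP} recast the argument in logic programming, and Gheorghiu \cite{Ghe} derives the result from Mints's clausal theorem. The closest work to ours is that of Gu, Pym, Ritter, and Robinson \cite{GPRR}, who name every formula by an atom and analyse Sandqvist's argument using Heyting algebras, nuclei, and continuations. These accounts all retain a base that simulates the rules for each connective.

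Our proof rests on three observations:
\begin{itemize}
\item[--] The statement $(*)$ concerns only the \emph{existence} of natural transformations. So presheaves may be treated as a preorder, and one argument covers both $\models$ and $\Vdash$. Just one transformation has to be built from derivations.
\item[--] For the special base, we may take all the rules that are true under a valuation in a Heyting algebra. Its rules are sound by definition, so there is no rule-by-rule translation back into NJ.
\item[--] If the valuation is \emph{surjective}, then the infinite meets that interpret $\vee$ and $\bot$ are attained, and an attained meet is preserved by every monotone map. So these two connectives need no reasoning about bases or derivations.
\end{itemize}
We do not use Sandqvist's theorem, Mints's theorem, Kripke completeness, normalization, or any lemma of \cite{PRR}. We assume only the Yoneda lemma, the cartesian closed structure of presheaves \cite{MM}, and the Lindenbaum algebra.

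Several ingredients are borrowed. Naming formulae by atoms and evaluating in a tailored base is Sandqvist's idea. The algebra of upwards-closed sets of bases appears in \cite{PRR,GPRR}, and the reading of rules as formulae in \cite{GP}. Bases have been connected to other models before: to Kripke models by Goldfarb \cite{Gol}, and to phase semantics by Piotrovskaya \cite{Pio}. Lemma~\ref{lem:shift} is the standard presheaf account of variable binding \cite{FPT,Hof}. Our soundness proof is a compact form of the known reduction of eliminations to atomic conclusions, or `instantiation overflow' \cite{FF,San,PRR}. The main simplification is in completeness.

Sections~\ref{sec:bes} and~\ref{sec:cat} recall the two semantics. Section~\ref{sec:alg} puts them in a common form, and Section~\ref{sec:meta} proves $(*)$. Section~\ref{sec:disj} explains why coproducts cannot take the place of Sandqvist's disjunction. Appendix~\ref{sec:rel} treats consequence relative to a base.

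\section{Base-extension Semantics}\label{sec:bes}

Fix a countably infinite set $\Atoms$ of atoms. Formulae are built from atoms and $\bot$ using $\wedge$, $\vee$, and $\supset$; a constant for truth, if wanted, is treated as the empty conjunction. We use $p,q,r$ for atoms and $P,Q$ for finite sets of atoms or, in contexts, finite lists of them.

\begin{definition}[Base]
A \emph{base} $\cB$ is a set of rules of the form
\[
\cR \;=\; \big((P_1\Rightarrow q_1),\ldots,(P_n\Rightarrow q_n)\big)\Rightarrow r \qquad (n\geq 0).
\]
Derivability in $\cB$ is generated by two clauses:
\[
\begin{array}{rl}
(\mathrm{Ref}) & P,p\vdash_\cB p\\[2pt]
(\mathrm{App}_\cR) & \mbox{if $\cR\in\cB$ and $P,P_i\vdash_\cB q_i$ for all $i$, then $P\vdash_\cB r$.}
\end{array}
\]
\end{definition}

Throughout, $P_i$, $q_i$, and $r$ denote the components of the rule $\cR$ under discussion.

\begin{definition}[Validity]\label{def:valid}
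Validity in a base is given by
\[
\begin{array}{rcl}
\Vdash_\cB p & \mbox{iff} & \vdash_\cB p\\
\Vdash_\cB \phi\wedge\psi & \mbox{iff} & \mbox{$\Vdash_\cB\phi$ and $\Vdash_\cB\psi$}\\
\Vdash_\cB \phi\supset\psi & \mbox{iff} & \phi\Vdash_\cB\psi\\
\Vdash_\cB \phi\vee\psi & \mbox{iff} & \mbox{for all $p$ and $\cC\supseteq\cB$, if $\phi\Vdash_\cC p$ and $\psi\Vdash_\cC p$, then $\Vdash_\cC p$}\\
\Vdash_\cB \bot & \mbox{iff} & \mbox{$\Vdash_\cB p$ for all $p$}\\
\Gamma\Vdash_\cB \phi & \mbox{iff} & \mbox{for all $\cC\supseteq\cB$, if $\Vdash_\cC\gamma$ for all $\gamma\in\Gamma$, then $\Vdash_\cC\phi$.}
\end{array}
\]
We write $\Gamma\Vdash\phi$ for $\Gamma\Vdash_\emptyset\phi$.
\end{definition}

By inspection of the clauses, validity persists when the base is extended. So the last clause is consistent with the others when $\Gamma$ is empty.

\section{The Categorical Interpretation}\label{sec:cat}

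We recall the construction of \cite{PRR}. A context $X:P$ is a finite list of distinct variables, each labelled by an atom. Derivations $X:P\vdash_\cB\Phi:p$ are recorded by terms: a variable for (Ref), and $\Phi_\cR(Z_1.\Phi_1,\ldots,Z_n.\Phi_n)$ for $(\mathrm{App}_\cR)$, where the variables $Z_i:P_i$ are bound in $\Phi_i$. Terms are identified up to renaming of bound variables. A substitution $f$ acts, with the $Z_i$ chosen fresh, by
\begin{equation}\label{eq:subst}
\Phi_\cR(Z_1.\Phi_1,\ldots,Z_n.\Phi_n)[f]\;=\;\Phi_\cR(Z_1.\Phi_1[f],\ldots,Z_n.\Phi_n[f]).
\end{equation}

\begin{definition}[Worlds]
The category $\cW$ has as objects the pairs $(\cB,X:P)$. A morphism $(\cB,X:P)\to(\cC,Y:Q)$ requires $\cC\subseteq\cB$, and assigns a derivation $X:P\vdash_\cB\Phi:q$ to each entry $y:q$ of $Y:Q$. Composition is substitution. The full subcategory on the objects whose base contains $\cB$ is denoted $\cW_\cB$.
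\end{definition}

Write $h^w=\hom(-,w)$. Products of presheaves are computed pointwise, and exponentials are given by $(F\supset G)(w)=\mathrm{Nat}(h^w\times F,G)$.

\begin{definition}[Interpretation]\label{def:int}
The presheaf $\sem{p}$ on $\cW$ sends $(\cB,X:P)$ to the set of derivations $X:P\vdash_\cB\Phi:p$, with morphisms acting by substitution. Further,
\begin{gather*}
\sem{\phi\wedge\psi}=\sem{\phi}\times\sem{\psi},\qquad
\sem{\phi\supset\psi}=\sem{\phi}\supset\sem{\psi},\qquad
\sem{\bot}=\prod_{p\in\Atoms}\sem{p},\\
\sem{\phi\vee\psi}=\prod_{p\in\Atoms}\Big((\sem{\phi}\supset\sem{p})\supset\big((\sem{\psi}\supset\sem{p})\supset\sem{p}\big)\Big),
\qquad \sem{\Gamma}=\prod_{\gamma\in\Gamma}\sem{\gamma}.
\end{gather*}
We write $\Gamma\models_\cB\phi$ if there is a natural transformation from $\sem{\Gamma}$ to $\sem{\phi}$ after restriction to $\cW_\cB$, and $\Gamma\models\phi$ for $\Gamma\models_\emptyset\phi$.
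\end{definition}

The product over $\Atoms$ is the right adjoint to the diagonal, written $\forall_{\mathcal A}$ in \cite{PRR}.

For $w=(\cC,Y:Q)$, let $w\cdot P$ be the object obtained by appending fresh variables $Z:P$ to the context. A morphism $f:u\to w$ extends to $f\cdot P:u\cdot P\to w\cdot P$ by leaving the new variables alone.

\begin{lemma}[Context Extension]\label{lem:shift}
For every presheaf $F$, we have $(\sem{P}\supset F)(w)\cong F(w\cdot P)$, naturally in $w$.
\end{lemma}
\begin{proof}
A morphism $u\to w\cdot P$ is a morphism $u\to w$ together with an element of $\sem{P}(u)$. So $h^{w\cdot P}\cong h^w\times\sem{P}$, naturally in $w$. Now apply the Yoneda lemma.
\end{proof}

\section{Relation to Heyting Algebras}\label{sec:alg}

For each base $\cB$, the two semantics take their values in two preorders:
\begin{itemize}
\item[--] $\Psh_\cB$ consists of the presheaves on $\cW_\cB$, with $F\leq G$ iff there is a natural transformation $F\to G$. Here $\sem{\phi}$ is the restriction of the presheaf of Definition~\ref{def:int}.
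\item[--] $\Up_\cB$ consists of the upwards-closed sets of extensions of $\cB$, ordered by inclusion. Here $\sem{\phi}$ is the set of $\cC\supseteq\cB$ such that $\Vdash_\cC\phi$.
\end{itemize}
From now on, $\HH_\cB$ stands for either of them. It has meets of all set-indexed families, including a top element $\top$, and an implication satisfying
\[
E\wedge F\leq G\qquad\mbox{iff}\qquad E\leq F\supset G .
\]
In $\Psh_\cB$, these are products and exponentials. In $\Up_\cB$, meets are intersections, and $F\supset G$ consists of the bases whose extensions lie in $G$ whenever they lie in $F$. We write $F\simeq G$ when $F\leq G$ and $G\leq F$. Meets and implication respect $\simeq$.

With $\sem{\Gamma}=\bigwedge_{\gamma\in\Gamma}\sem{\gamma}$, the inequality $\sem{\Gamma}\leq\sem{\phi}$ means $\Gamma\models_\cB\phi$ in $\Psh_\cB$ and $\Gamma\Vdash_\cB\phi$ in $\Up_\cB$. In both cases, it passes from $\cB$ to any larger base by restriction. We abbreviate
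\[
\tau(a,b,c)\;=\;\big((a\supset c)\wedge(b\supset c)\big)\supset c .
\]

\begin{lemma}[Common Clauses]\label{lem:clauses}
In $\HH_\cB$,
\[
\begin{array}{r@{\;\simeq\;}l@{\qquad\quad}r@{\;\simeq\;}l}
\sem{\phi\wedge\psi} & \sem{\phi}\wedge\sem{\psi}, &
\sem{\phi\vee\psi} & \bigwedge_p\tau(\sem{\phi},\sem{\psi},\sem{p}),\\[3pt]
\sem{\phi\supset\psi} & \sem{\phi}\supset\sem{\psi}, &
\sem{\bot} & \bigwedge_p\sem{p}.
\end{array}
\]
\end{lemma}
\begin{proof}
For $\Up_\cB$, this restates Definition~\ref{def:valid}. For $\Psh_\cB$, it restates Definition~\ref{def:int}, up to currying, because restriction to $\cW_\cB$ preserves products and exponentials. For exponentials, note that if $w$ is in $\cW_\cB$, then $h^w$ is empty outside $\cW_\cB$.
\end{proof}

The next lemma contains everything else that we need to know about $\HH_\cB$.

\begin{lemma}[Atoms and Rules]\label{lem:rules}
In $\HH_\cB$,
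\begin{enumerate}
\item if $\top\leq\sem{p}$, then $\vdash_\cB p$;
\item if $\cR\in\cB$, then $\bigwedge_i(\sem{P_i}\supset\sem{q_i})\leq\sem{r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), evaluate at $\cB$, with the empty context in the case of presheaves.

For (2) in $\Psh_\cB$, let $w=(\cC,Y:Q)$ with $\cC\supseteq\cB$. By Lemma~\ref{lem:shift}, an element of the left-hand side at $w$ is a tuple of derivations $Y:Q,\,Z_i:P_i\vdash_\cC\Phi_i:q_i$, on which morphisms act by substitution for $Y$. Send it to $\Phi_\cR(Z_1.\Phi_1,\ldots,Z_n.\Phi_n)\in\sem{r}(w)$. Naturality is equation~\eqref{eq:subst}.

For (2) in $\Up_\cB$, let $\cC$ belong to the left-hand side. Then $q_i$ is derivable in the extension of $\cC$ by the axioms $\Rightarrow p$, for $p\in P_i$. Adding $P_i$ to the hypotheses and replacing uses of these axioms by (Ref) gives $P_i\vdash_\cC q_i$. So $\vdash_\cC r$, by $(\mathrm{App}_\cR)$.
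\end{proof}

\section{Logical Metatheory}\label{sec:meta}

The remaining arguments are order-theoretic, and so apply to both semantics at once.

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash\phi$, then $\sem{\Gamma}\leq\sem{\phi}$ in $\HH_\cB$, for every base $\cB$. In particular, $\Gamma\models\phi$ and $\Gamma\Vdash\phi$.
\end{theorem}
\begin{proof}
Every $\sem{\chi}$ is equivalent to a meet of the form $\bigwedge_j(E_j\supset\sem{p_j})$, with the $p_j$ atoms. Indeed, atoms, $\bot$, and disjunctions have this form by Lemma~\ref{lem:clauses}, and the form is preserved by meets and, on currying, by $F\supset(-)$. Thus, for every $G$,
\begin{equation}\label{eq:test}
G\leq\sem{\chi}\qquad\mbox{iff}\qquad G\wedge E_j\leq\sem{p_j}\ \mbox{ for all $j$.}
\end{equation}

Now argue by induction on proofs in NJ. Assumptions and the rules for $\wedge$ and $\supset$ are sound by the defining properties of meets and implication. The rules ${\vee}I$ are sound because $a\leq\tau(a,b,c)$ and $b\leq\tau(a,b,c)$. The rule $\bot E$ is sound by \eqref{eq:test}, since $\sem{\bot}\leq\sem{p_j}$.

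For ${\vee}E$, suppose that $G\leq\sem{\phi\vee\psi}$, $G\wedge\sem{\phi}\leq\sem{\chi}$, and $G\wedge\sem{\psi}\leq\sem{\chi}$. By \eqref{eq:test}, $G\wedge E_j$ lies below both $\sem{\phi}\supset\sem{p_j}$ and $\sem{\psi}\supset\sem{p_j}$. It also lies below $\tau(\sem{\phi},\sem{\psi},\sem{p_j})$, and hence below $\sem{p_j}$. So $G\leq\sem{\chi}$, by \eqref{eq:test} again.
\end{proof}

\subsection{Completeness}

Let $L$ be a Heyting algebra, with least element $0$ and greatest element $1$. A valuation $v:\Atoms\to L$ extends to formulae in the ordinary way, with $\vee$ as join and $\bot$ as $0$. Write $v(P)=\bigwedge_{p\in P}v(p)$.

\begin{definition}[The Base of a Valuation]
The base $\cN_v$ consists of all rules $\cR$ such that $\bigwedge_i(v(P_i)\supset v(q_i))\leq v(r)$.
\end{definition}

\begin{lemma}[Representation]\label{lem:rep}
Let $v:\Atoms\to L$ be surjective. Then, for every formula $\chi$, we have $\top\leq\sem{\chi}$ in $\HH_{\cN_v}$ iff $v(\chi)=1$.
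\end{lemma}
\begin{proof}
Lemma~\ref{lem:rules}(2), applied to rules that discharge nothing and to rules of the form $(p\Rightarrow q)\Rightarrow r$, gives
\begin{align}
v(P)\leq v(r)\quad&\mbox{implies}\quad\sem{P}\leq\sem{r},\label{eq:horn}\\
(v(p)\supset v(q))\leq v(r)\quad&\mbox{implies}\quad(\sem{p}\supset\sem{q})\leq\sem{r}.\label{eq:imp}
\end{align}
For each $a\in L$, choose an atom $p$ with $v(p)=a$ and put $e(a)=\sem{p}$. By \eqref{eq:horn}, we have $e(v(p))\simeq\sem{p}$ for every atom $p$, and $e$ is monotone and preserves finite meets up to $\simeq$. Hence $e(a\supset b)\wedge e(a)\leq e(b)$; that is, $e(a\supset b)\leq e(a)\supset e(b)$. The reverse inequality is an instance of \eqref{eq:imp}. So $e$ preserves $\supset$, and therefore also $\tau$.

In $L$, we have $a\vee b\leq\tau(a,b,c)$ for all $c$, with equality at $c=a\vee b$. As $v$ is surjective, $a\vee b$ is therefore the least member of the family $(\tau(a,b,v(p)))_{p\in\Atoms}$. Likewise, $0$ is the least member of $(v(p))_{p\in\Atoms}$. A monotone map sends a least member of a family to a least member, and so a meet, of the image family. Thus
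\[
e(a\vee b)\simeq\bigwedge_p\tau(e(a),e(b),\sem{p})
\qquad\mbox{and}\qquad
e(0)\simeq\bigwedge_p\sem{p}.
\]
So $e(v(-))$ agrees with $\sem{-}$ on atoms and satisfies the four clauses of Lemma~\ref{lem:clauses}. By induction, $\sem{\chi}\simeq e(v(\chi))$ for all $\chi$.

If $v(\chi)=1$, it follows that $\sem{\chi}\simeq e(1)\simeq\top$. Conversely, suppose that $\top\leq\sem{\chi}$, and choose $p$ with $v(p)=v(\chi)$. Then $\top\leq\sem{p}$, so $\vdash_{\cN_v}p$ by Lemma~\ref{lem:rules}(1). But $P\vdash_{\cN_v}q$ implies $v(P)\leq v(q)$, by induction on derivations: (Ref) is clear, and at $(\mathrm{App}_\cR)$ the induction hypotheses give
\[
v(P)\;\leq\;\bigwedge_i(v(P_i)\supset v(q_i))\;\leq\; v(r).
\]
Hence $v(\chi)=v(p)=1$.
\end{proof}

Recall that the \emph{Lindenbaum algebra} of a set $\Gamma$ of formulae is obtained by ordering all formulae by $\chi\leq\chi'$ iff $\Gamma,\chi\vdash\chi'$, and passing to equivalence classes $[\chi]$. The rules of NJ say directly that it is a Heyting algebra whose operations are induced by the connectives. It is countable, and $[\chi]=1$ iff $\Gamma\vdash\chi$.

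\begin{theorem}[Completeness]\label{thm:complete}
Suppose that infinitely many atoms do not occur in $\Gamma$, as is the case when $\Gamma$ is finite. If $\Gamma\models\phi$ or $\Gamma\Vdash\phi$, then $\Gamma\vdash\phi$.
\end{theorem}
\begin{proof}
Let $L$ be the Lindenbaum algebra of $\Gamma$. Put $v(p)=[p]$ for the atoms occurring in $\Gamma$ or $\phi$, and let $v$ map the infinitely many remaining atoms onto $L$. Then $v(\phi)=[\phi]$, and $v(\gamma)=[\gamma]=1$ for all $\gamma\in\Gamma$. By Lemma~\ref{lem:rep} and the hypothesis, restricted to $\cN_v$,
\[
\top\;\leq\;\sem{\Gamma}\;\leq\;\sem{\phi}\qquad\mbox{in }\HH_{\cN_v}.
\]
By Lemma~\ref{lem:rep} again, $[\phi]=1$; that is, $\Gamma\vdash\phi$.
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together establish $(*)$.

\section{Disjunction and Coproducts}\label{sec:disj}

The proof shows why Sandqvist's clause for disjunction is complete. Atomic rules force the map $e$ to preserve $\wedge$ and $\supset$. The join in $L$ is the least value of an expression built from those two operations, so $e$ carries it to the corresponding meet over atoms. Nothing forces $e$ to carry it to a coproduct.

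Indeed, coproducts give an incomplete semantics, as Pym, Ritter, and Robinson show by adapting an argument of Sandqvist \cite[Section~6]{PRR}. Their result is also a direct consequence of Lemma~\ref{lem:shift}.

\begin{proposition}[Coproducts]
If $\sem{\phi\vee\psi}$ is redefined as $\sem{\phi}+\sem{\psi}$, then $\sem{p\supset(q\vee r)}\cong\sem{(p\supset q)\vee(p\supset r)}$.
\end{proposition}
\begin{proof}
Coproducts of presheaves are pointwise. By Lemma~\ref{lem:shift}, both sides are therefore naturally isomorphic to $w\mapsto\sem{q}(w\cdot p)+\sem{r}(w\cdot p)$.
\end{proof}

The second formula does not follow from the first in NJ. For a Kripke countermodel, take a root forcing no atoms, below two worlds forcing exactly $\{p,q\}$ and $\{p,r\}$.

\appendix

\section{Remarks on Consequence Relative to a Base}\label{sec:rel}

On the way to $(*)$, Pym, Ritter, and Robinson also compare $\models_\cB$ with $\Vdash_\cB$, taking the names of subformulae to be fresh for $\cB$ \cite[Section~3]{PRR}. Such names are available for every finite sequent exactly when $\cB$ leaves infinitely many atoms unused. For these bases, our argument recovers the comparison and identifies both relations. (For a different class of bases, Gheorghiu \cite{Ghe2} characterizes validity in a fixed base by proof-search.)

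Let $\cR^*$ be the formula $\big(\bigwedge_i(\bigwedge P_i\supset q_i)\big)\supset r$, with empty antecedents omitted, and let $\cB^*=\{\cR^*\mid\cR\in\cB\}$.

\begin{proposition}[Relative Equivalence]
If infinitely many atoms occur in neither $\cB$ nor $\Gamma$, then
\[
\cB^*,\Gamma\vdash\phi\qquad\mbox{iff}\qquad\Gamma\models_\cB\phi\qquad\mbox{iff}\qquad\Gamma\Vdash_\cB\phi .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rules}(2), $\top\leq\sem{\cB^*}$ in $\HH_\cB$. So, by Theorem~\ref{thm:sound}, $\cB^*,\Gamma\vdash\phi$ implies $\sem{\Gamma}\leq\sem{\phi}$ in $\HH_\cB$.

Conversely, suppose that this inequality holds. Choose $L$ and $v$ as in the proof of Theorem~\ref{thm:complete}, with $\cB^*\cup\Gamma$ in place of $\Gamma$. For each $\cR\in\cB$ we have $v(\cR^*)=1$, so $\cB\subseteq\cN_v$. The inequality therefore restricts to $\HH_{\cN_v}$, and Lemma~\ref{lem:rep} gives $[\phi]=1$ as before.
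\end{proof}

The first equivalence can fail without fresh atoms: the base with every atom as an axiom validates $\bot$, although its $\cB^*$ is consistent. We make no claim about the second equivalence when the hypothesis fails, and the proof of $(*)$ does not need it.

\end{document}
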